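\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \textbf{A short proof of steady-state tightness for\\[3pt]
many-server queues with abandonment}}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dai, Dieker and Gao proved that the diffusion-scaled stationary
distributions of $GI/Ph/n+M$ queues are tight in the Halfin-Whitt regime.
We give a short proof of their theorem under the same assumptions, with no
Lyapunov function and no fluid model. We bound the stationary queue length
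by a fixed fraction of an average of its own past, plus a term of order
$\sqrt n$, and take expectations.
\end{abstract}

\section{Introduction}

Large service systems with impatient customers are commonly modeled as
many-server queues in the regime of \citet{HW81}, where the number of servers
$n$ and the offered load differ by an amount of order $\sqrt n$. This paper
concerns the $GI/Ph/n+M$ queue, which has renewal arrivals, phase-type
service times and exponential patience times. On finite time intervals, its
scaled state converges to a piecewise Ornstein-Uhlenbeck process
\citep{DHT10}, and \citet{DH13} use the stationary distribution of this
diffusion to approximate that of the queue. To justify the approximation,
one needs the scaled stationary distributions of the queues to be tight.
This is the main theorem of \citet*{DDG14}, and our contribution is a
simpler proof of it.

The argument runs as follows. Let $Q$ be the stationary process counting the
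waiting customers, let $\alpha$ be the abandonment rate, and let $f$ and
$\bar F$ be the density and the tail of the service time distribution.
Solving the linear part of the dynamics gives
\begin{equation}\label{eq:intro}
Q(0)=\left(\int_0^\infty \bigl(f(s)-\alpha\bar F(s)\bigr)Q(-s)\,ds
+\text{remainder}\right)^+,
\end{equation}
where the remainder has mean absolute value $O(\sqrt n)$. A phase-type
distribution has a bounded hazard rate, so $f-\alpha\bar F\le(1-\delta)f$
for some $\delta\in(0,1]$. Since $Q$ is nonnegative and stationary, we get
$\E Q(0)\le(1-\delta)\E Q(0)+O(\sqrt n)$, and hence $\E Q(0)=O(\sqrt n)$.
The vector version of (\ref{eq:intro}) then controls the number of servers
in each phase.

The proof of \citet{DDG14} follows the Lyapunov method of \citet{GZ06}. It
starts from the common quadratic Lyapunov function of \citet{DG13},
establishes a drift inequality for a fluid model in four separate cases, and
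transfers that inequality to the queue through a Lipschitz map. Its main
difficulty is to find a negative drift when the queue is short but the
servers are badly distributed over the phases. In our proof the distribution
over the phases is a linear function of the past of $Q$, up to the
remainder, so it needs no separate analysis.

Later work on phase-type service also relies on the Lyapunov function of
\citet{DG13}; see \citet{Gur14}, \citet{BD17} and \citet{JPXX22}. Other
methods are available for special service distributions. \citet{GS12} prove
tightness for multiclass systems with Poisson arrivals and exponential
service. \citet{MLG18} extend the stochastic comparison method of
\citet{GG13} to $M/H_2/n+M$ queues whose abandonment rate is smaller than
both service rates.

Convolution equations such as (\ref{eq:intro}) are well known, and they are
the closest antecedent of our argument. \citet{Reed09} derives one for the
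$G/GI/n$ queue by writing it as a perturbed infinite-server queue, and
\citet{MM12} obtain related diffusion limits with abandonment. The fluid
analog of (\ref{eq:intro}) appears in \citet{Zhang13}, and \citet{LZ14} and
\citet{Kang26} use equations of this kind to study fluid models over long
times. The step we add is to write the equation for the stationary
$n$-server system and to close it in expectation with a one-sided bound on
the kernel. We are not aware of an earlier proof of tightness along these
lines.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main}
states the theorem. Section~\ref{sec:identity} derives the convolution
identity, from which Section~\ref{sec:proof} deduces the theorem.
Appendix~\ref{sec:aux} proves the two routine estimates used on the way.

\subsection*{Notation}
Vectors are columns, and a prime denotes transposition. We write $|\cdot|$
for the Euclidean norm and the associated operator norm, $I$ for the
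$K\times K$ identity matrix, and $e$ for the vector of ones in $\R^K$. The
unit vectors of $\R^K$ are $e^{(1)},\dots,e^{(K)}$, and $e^{(K+1)}=0$. For
real numbers, $x^+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$. Sample paths are
right-continuous with left limits.

\section{$GI/Ph/n+M$ queues and diffusion scaling}
\label{sec:model}

This section recalls the setting of \citet{DDG14}, largely in their
notation.

\subsection{Model and assumptions}

The $n$th system has $n$ identical servers and an unlimited
first-in-first-out buffer, and no server idles while a customer waits. A
waiting customer abandons when his patience time, which is exponential with
rate $\alpha$, runs out. Customers in service do not abandon. Interarrival,
service and patience times are independent.

A service time is the absorption time of a Markov chain with transient
phases $1,\dots,K$ and absorbing state $K+1$. The chain starts from a
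probability vector $p\in\R^K$, leaves phase $k$ at rate $\nu_k>0$, and then
moves to state $j$ with probability $P_{kj}$. Here
$P=(P_{kj})_{k,j\le K}$ is substochastic with zero diagonal, $I-P$ is
invertible, and $P_{k,K+1}=1-\sum_{j\le K}P_{kj}$. Set
\[
R=(I-P')\diag(\nu),\qquad H(s)=\exp(-Rs).
\]
The entry $H_{jk}(s)$ is the probability that the chain started in phase $k$
is in phase $j$ at time $s$. Thus $H(s)$ has nonnegative entries and decays
exponentially as $s\to\infty$. The tail, density and mean of the service
time are
\begin{equation}\label{eq:ph}
\bar F(s)=e'H(s)p,\qquad f(s)=e'RH(s)p,\qquad 1/\mu=e'R^{-1}p.
\end{equation}
The vector $\gamma=\mu R^{-1}p$ satisfies $e'\gamma=1$.

At time $t$, let $A^n(t)$ be the time since the last arrival, $N^n(t)$ the
number of customers in the system, and $Z^n_k(t)$ the number in phase $k$ of
service. Then $(A^n,N^n,Z^n)$ is a Markov process. With $X^n=N^n-n$, the
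number of waiting customers is $Q^n=(X^n)^+$, and $N^n=e'Z^n+Q^n$.

\begin{assumption}\label{ass:arr}
The time between the $i$th and the $(i+1)$st arrival after time $0$ is
$u(i)/\lambda^n$, where $\lambda^n>0$ and $u(1),u(2),\dots$ are i.i.d.\
with $\E u(1)=1$ and $\E[u(1)^2]<\infty$.
\end{assumption}

\begin{assumption}\label{ass:stat}
Each process $(A^n,N^n,Z^n)$ is positive Harris recurrent. Its stationary
distribution is denoted by $\pi^n$.
\end{assumption}

From Assumption~\ref{ass:stat} we use only that $\pi^n$ is a stationary
distribution.

\subsection{Halfin-Whitt regime and scaled processes}

The parameters $(p,\nu,P)$ and $\alpha$ and the law of $u(1)$ are the same
for all $n$. The Halfin-Whitt condition is
\begin{equation}\label{eq:hw}
\beta^n:=\sqrt n\left(1-\frac{\lambda^n}{n\mu}\right)\to\beta\in\R
\qquad\text{as }n\to\infty,
\end{equation}
with no restriction on the sign of $\beta$. The diffusion-scaled state is
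\[
(\tilde A^n,\tilde X^n,\tilde Z^n)=\frac1{\sqrt n}\,(A^n,\,X^n,\,Z^n-n\gamma).
\]

\section{The main result}
\label{sec:main}

Let $\tilde\pi^n$ be the law of $(\tilde A^n,\tilde X^n,\tilde Z^n)$ under
$\pi^n$, viewed as a measure on $\R_+\times\R\times\R^K$. We prove
Theorem~1 of \citet{DDG14} in the following form.

\begin{theorem}\label{thm:main}
Let $\alpha>0$. Under Assumptions~\ref{ass:arr} and~\ref{ass:stat} and
condition (\ref{eq:hw}),
\begin{equation}\label{eq:main}
\sup_{n\ge1}\int\bigl(a+|x|+|z|\bigr)\,d\tilde\pi^n(a,x,z)<\infty.
\end{equation}
In particular, $\{\tilde\pi^n:n\ge1\}$ is tight.
\end{theorem}

The interchange of the heavy-traffic and steady-state limits
\citep[Corollary~1]{DDG14} is deduced from tightness by the usual
subsequence argument, using the process limit of \citet{DHT10} and the
uniqueness of its stationary distribution \citep{DG13}. That deduction is
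unchanged and we do not repeat it. Neither of those two results enters our
proof of Theorem~\ref{thm:main}.

\section{A convolution identity in steady state}
\label{sec:identity}

In this section we express the present state in terms of the past of the
queue length. We fix $n$ and drop it from the superscripts of $\lambda^n$ and
of the unscaled processes. We take $(A,N,Z)$ to be stationary with marginal
law $\pi^n$ and, as one may for any stationary process, we extend it to all
$t\in\R$. The letter $C$ denotes a finite constant that may change from line
to line. It depends only on $(p,\nu,P)$, $\alpha$, $\E[u(1)^2]$ and
$\sup_n|\beta^n|$.

Let us assign the waiting customers to phases in the proportions $p$, and
set
\[
Y(t)=Z(t)+pQ(t),\qquad b(t)=\lambda p-RZ(t)-\alpha pQ(t).
\]
The process $Y$ is the counterpart in the queue of the $K$-dimensional
diffusion of \citet{DHT10}. The three terms of $b$ are the average rates at
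which arrivals, services and abandonments move $Y$. The fluctuation around
these rates is
\[
W(s,t)=Y(t)-Y(s)-\int_s^t b(r)\,dr,\qquad s\le t.
\]

We need two auxiliary estimates, which are proved in
Appendix~\ref{sec:aux}. The first says that customers cannot abandon faster
than they arrive.

\begin{lemma}\label{lem:finite}
We have $\alpha\E Q(0)\le\lambda$. In particular, $\E Q(0)<\infty$.
\end{lemma}

The second says that events occurring at rate $O(n)$ have fluctuations of
size $O(\sqrt n)$.

\begin{lemma}\label{lem:noise}
For all $s\le t$, we have $\E|W(s,t)|\le C\sqrt n\,(1+t-s)$.
\end{lemma}

The identity is a stationary form of the variation of constants formula.

\begin{lemma}\label{lem:identity}
There is a random vector $\eta$ with $\E|\eta|\le C\sqrt n$ such that,
almost surely,
\begin{equation}\label{eq:identity}
Y(0)-n\gamma=\int_0^\infty (R-\alpha I)H(s)p\;Q(-s)\,ds+\eta.
\end{equation}
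\end{lemma}

\begin{proof}
Multiply $W(-s,0)=Y(0)-Y(-s)-\int_0^s b(-r)\,dr$ on the left by $RH(s)$ and
integrate over $s\ge0$. All integrals converge absolutely almost surely,
because $H$ decays exponentially while $Y$ and $b$ are stationary and, by
Lemma~\ref{lem:finite}, integrable. Since $R$ commutes with $H(s)$ and
$\int_r^\infty RH(s)\,ds=H(r)$, Fubini's theorem gives
\[
\int_0^\infty RH(s)W(-s,0)\,ds
=Y(0)-\int_0^\infty H(s)\bigl[RY(-s)+b(-s)\bigr]\,ds.
\]
In the bracket $Z$ cancels, leaving $RY+b=\lambda p+(R-\alpha I)pQ$.
Moreover,
\[
\int_0^\infty H(s)\lambda p\,ds=\lambda R^{-1}p=n\gamma-\sqrt n\,\beta^n\gamma.
\]
Thus (\ref{eq:identity}) holds with
\[
\eta=\int_0^\infty RH(s)W(-s,0)\,ds-\sqrt n\,\beta^n\gamma.
\]
The bound on $\E|\eta|$ follows from Lemma~\ref{lem:noise}, since
$\int_0^\infty|RH(s)|(1+s)\,ds<\infty$.
\end{proof}

\section{A one-sided bound and tightness}
\label{sec:proof}

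We first bound the queue length, and then read off the other coordinates
from (\ref{eq:identity}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\delta=1\wedge(\alpha/\max_k\nu_k)\in(0,1]$. The $k$th entry of $e'R$ is
$\nu_kP_{k,K+1}\le\nu_k$, and $H(s)p$ has nonnegative entries. Hence
(\ref{eq:ph}) gives $f\le(\max_k\nu_k)\bar F$, and so
\[
f-\alpha\bar F\le(1-\delta)f.
\]
Now multiply (\ref{eq:identity}) by $e'$. Since $e'(Y-n\gamma)=X$ and
$Q\ge0$,
\[
X(0)=\int_0^\infty\bigl(f(s)-\alpha\bar F(s)\bigr)Q(-s)\,ds+e'\eta
\le(1-\delta)\int_0^\infty f(s)Q(-s)\,ds+|e'\eta|.
\]
The right-hand side is nonnegative, so it also bounds $Q(0)=X(0)^+$. Take
expectations. Because $Q$ is stationary and $f$ is a probability density,
\[
\E Q(0)\le(1-\delta)\,\E Q(0)+\E|e'\eta|.
\]
The mean $\E Q(0)$ is finite by Lemma~\ref{lem:finite}, and therefore
\[
\E Q(0)\le\delta^{-1}\E|e'\eta|\le C\sqrt n.
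\]

Substituting this bound into (\ref{eq:identity}) yields
\[
\E|Y(0)-n\gamma|\le\E Q(0)\int_0^\infty|(R-\alpha I)H(s)p|\,ds+\E|\eta|
\le C\sqrt n.
\]
As $X=e'(Y-n\gamma)$ and $Z-n\gamma=(Y-n\gamma)-pQ$, we conclude that
$\E|\tilde X^n(0)|+\E|\tilde Z^n(0)|\le C$. Finally, $A(0)$ is the stationary
age of the arrival process, so
$\E\tilde A^n(0)=\E[u(1)^2]/(2\lambda^n\sqrt n)$; see (\ref{eq:renewal}). This
is bounded in $n$ because $\lambda^n\to\infty$. We have proved
(\ref{eq:main}), and tightness follows from Markov's inequality.
\end{proof}

It matters that the kernel $f-\alpha\bar F$ is bounded only from above. For
exponential service its $L^1$ norm is $|1-\alpha/\mu|$, which exceeds one
when $\alpha>2\mu$, so taking absolute values would not close the
inequality.

\appendix

\section{Proofs of the auxiliary lemmas}
\label{sec:aux}

This appendix proves Lemmas~\ref{lem:finite} and~\ref{lem:noise}. Let $E(t)$,
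$B(t)$ and $L(t)$ count the arrivals, service starts and abandonments in
$(0,t]$, and let $D(t)$ be the time from $t$ to the first arrival strictly
after $t$. We use three textbook facts.

\begin{enumerate}
\item[(i)] The age process $A$ is Markov on its own. By the renewal-reward
theorem, its only stationary law is the equilibrium law, with density
$\lambda\Prob(u(1)>\lambda a)$, $a\ge0$. The arrivals therefore form a
stationary renewal process \citep[Section~V.3]{Asm03}, for which
\begin{equation}\label{eq:renewal}
\E E(t)=\lambda t,\qquad \E A(t)=\E D(t)=\frac{\E[u(1)^2]}{2\lambda},
\qquad t\ge0.
\end{equation}

\item[(ii)] Let $\zeta(1),\zeta(2),\dots$ be i.i.d.\ centered
square-integrable random vectors, and let $\tau\ge0$ be an integer-valued
random variable with finite mean. If each $\zeta(i)$ is independent of
$(\zeta(1),\dots,\zeta(i-1),\tau\wedge i)$, then
$\E|\sum_{i=1}^\tau\zeta(i)|^2=\E\tau\cdot\E|\zeta(1)|^2$. This is Wald's
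second identity; it holds because the terms $1_{\{\tau\ge i\}}\zeta(i)$ are
orthogonal.

\item[(iii)] If a counting process $S$ with unit jumps has stochastic
intensity $h$, then $\hat S(t)=S(t)-\int_0^th(r)\,dr$ satisfies
$\E[\hat S(t)^2]=\E\int_0^th(r)\,dr$ whenever the right-hand side is finite;
see \citet{Bre81}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Fix an integer $m\ge1$. The process $Q\wedge m$ takes values in $[0,m]$ and
increases only through arrivals, by at most one for each. It decreases by one
at every abandonment that occurs from a state with $Q\le m$. Hence there are
at most $m+E(t)$ such abandonments in $(0,t]$. They occur with intensity
$\alpha Q1_{\{Q\le m\}}$, so stationarity and (\ref{eq:renewal}) give
\[
\alpha t\,\E\bigl[Q(0)1_{\{Q(0)\le m\}}\bigr]\le m+\lambda t.
\]
Divide by $t$, let $t\to\infty$, and then let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
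By stationarity we may take $s=0$. Set $\phi(i)=e^{(k)}$ if the $i$th service
to start after time $0$ starts in phase $k$. These vectors are i.i.d.\ with
mean $p$, and each is independent of everything that happens before it is
drawn. For $k\le K$ and $j\le K+1$, let $S_{kj}(t)$ count the moves from
phase $k$ to state $j$ in $(0,t]$. Then
\begin{align}
Q(t)&=Q(0)+E(t)-B(t)-L(t),\label{eq:Q}\\
Z(t)&=Z(0)+\sum_{i=1}^{B(t)}\phi(i)
+\sum_{k,j}\bigl(e^{(j)}-e^{(k)}\bigr)S_{kj}(t).\nonumber
\end{align}
The intensities of $L$ and $S_{kj}$ are $\alpha Q$ and $\nu_kP_{kj}Z_k$, and
$\sum_{k,j}(e^{(j)}-e^{(k)})\nu_kP_{kj}Z_k=-RZ$. In the notation of (iii), it
follows that
\begin{equation}\label{eq:W}
W(0,t)=p\bigl(E(t)-\lambda t\bigr)+\sum_{i=1}^{B(t)}\bigl(\phi(i)-p\bigr)
-p\hat L(t)+\sum_{k,j}\bigl(e^{(j)}-e^{(k)}\bigr)\hat S_{kj}(t).
\end{equation}

We bound the four terms in turn. The first arrival after $t$ occurs at time
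$t+D(t)=D(0)+\lambda^{-1}\sum_{i=1}^{E(t)}u(i)$, so
\[
E(t)-\lambda t=\sum_{i=1}^{E(t)}\bigl(1-u(i)\bigr)+\lambda D(t)-\lambda D(0).
\]
Since $E(t)\wedge i$ is determined by $D(0),u(1),\dots,u(i-1)$, facts (i)
and (ii) give
\[
\E|E(t)-\lambda t|\le\sqrt{\lambda t\Var u(1)}+\E[u(1)^2].
\]
Next, $\E Q(t)=\E Q(0)<\infty$ by Lemma~\ref{lem:finite}, so (\ref{eq:Q})
shows that $\E B(t)\le\lambda t$. The variable $B(t)\wedge i$ is determined
by the first $i$ starting times of service, which are known before $\phi(i)$
is drawn. As $\E|\phi(1)-p|^2=1-|p|^2\le1$, fact (ii) gives
\[
\E\biggl|\sum_{i=1}^{B(t)}\bigl(\phi(i)-p\bigr)\biggr|^2\le\lambda t.
\]
Finally, fact (iii), Lemma~\ref{lem:finite} and the bound $Z_k\le n$ give
\[
\E[\hat L(t)^2]=\alpha t\,\E Q(0)\le\lambda t,\qquad
\E[\hat S_{kj}(t)^2]\le\nu_k nt.
\]
By (\ref{eq:hw}) we have $\lambda\le Cn$. Applying the Cauchy-Schwarz
inequality to the last three terms of (\ref{eq:W}), we obtain
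$\E|W(0,t)|\le C(1+\sqrt{nt})\le C\sqrt n\,(1+t)$.
\end{proof}

\end{document}
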